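\documentclass[11pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amscd}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\newtheorem{exa}[equation]{Example}
\newtheorem{exas}[equation]{Examples}
\numberwithin{equation}{section}

\newcommand{\cat}[1]{\mbox{\normalfont\scshape #1}}
\newcommand{\col}{\operatorname{colim}}
\newcommand{\hoc}{\operatorname{hocolim}}
\newcommand{\colm}{\operatorname{colim}^{\mathrm{tmon}}}
\newcommand{\hocm}{\operatorname{hocolim}^{\mathrm{tmon}}}
\newcommand{\djs}{\mathit{DJ}}
\newcommand{\Fl}{\mathit{Fl}}

\begin{document}
\title{Words, polytopes, and loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Panov, Ray and Vogt that the
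loop space of a Davis-Januszkiewicz space $\djs(K)$ is modelled by a
homotopy colimit of topological groups, and by the ordinary colimit when
$K$ is flag. The proof includes their general result that the
classifying space functor commutes with homotopy colimits of
well-pointed topological monoids, and needs no CW hypothesis. We
assemble the relevant classifying spaces from convex polytopes indexed
by words, and collapse each unwanted polytope by radial projection. Both
comparison maps turn out to be inclusions of strong deformation
retracts.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

This note concerns the classifying spaces of colimits and homotopy
colimits of topological monoids, and the models for loop spaces to which
they give rise.

Let $K$ be a finite simplicial complex, and let $G$ be the cyclic group
$C_2$, the infinite cyclic group $C$, or the circle group $T$. As
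$\sigma$ runs through the faces of $K$, the products $G^\sigma$ form a
diagram $G^K$. The colimit of the classifying spaces $BG^\sigma$ is the
space $\djs(K)$, which originates in \cite{dj}. The main theorem of
Panov, Ray and Vogt \cite[Theorem 7.17 and Proposition 6.1]{prv} states
that $\varOmega\djs(K)$ is modelled by the homotopy colimit of $G^K$,
formed amongst topological monoids or groups, and compatibly by its
colimit when $K$ is flag. Behind it lies their Theorem 7.12, according
to which
\[
g_D\colon\hoc^+BD\longrightarrow B\hocm D
\]
is a homotopy equivalence for every diagram $D$ of well-pointed monoids
of CW homotopy type. Our aim is to obtain all these statements from one
elementary observation about convex polytopes.

The original treatment of $g_D$ first establishes the homotopy
invariance of free products and of $\hocm$. It then passes to singular
complexes, in order to apply a theorem of Fiedorowicz \cite[4.1]{fi} on
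discrete monoids. The flag case has a separate proof, in which a
homotopy fibre is identified and contracted. Vogt \cite{vo:hh} later
showed that $B$ preserves homotopy colimits without CW hypotheses, by
constructing an adjunction up to homotopy between $B$ and the Moore loop
functor and lifting it to diagrams. For discrete groups the flag case
also follows by induction from Whitehead's asphericity theorem (see
\cite{kr} and \cite[Proposition 2.9]{pr}), and Cai \cite{cai} extends
that induction to simplicial groups.

We use no resolution, adjunction or homotopy fibre, and neither
Fiedorowicz's theorem nor Whitehead's. We view a point of a classifying
space as a word whose letters carry times in $[0,1]$. For a given word
the admissible times form a polytope, on certain faces of which the word
can be shortened. If the word involves two distinct factors that are not
required to commute, then radial projection deforms the polytope onto
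those faces. The words that survive make up the source of the comparison
map, which is therefore a strong deformation retract of the target. This
applies to $g_D$ and to the flag case alike, for arbitrary well-pointed
monoids.

Several ingredients have a history. Collapsing a bar construction by
means of normal forms is the idea of Brown \cite{br}, for discrete
monoids. Filtrations by word length appear in \cite{prv}, and Bergner
\cite{be} applies them to the nerves of free monoids. Our polytopes are
order polytopes in the sense of Stanley \cite{sta}, and our projection
generalises the usual retraction of a simplex onto a horn. What we add
is the way in which these are combined.

The contents are arranged as follows. Section \ref{topr} contains two
lemmas on deformation retractions, and Section \ref{words} describes the
classifying space of a graph product in terms of words. We treat flag
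complexes in Section \ref{flag}. In Section \ref{hoco} we treat homotopy
colimits, and deduce the main result as Theorem \ref{main}.

As in \cite{prv}, spaces are $k$-spaces \cite{vo:cc}, so that finite
products of quotient maps are quotient maps. A monoid is {\it
well-pointed\/} if the inclusion of its identity $e$ is a closed
cofibration. The superscripts $+$ and tmon indicate constructions in
based spaces and topological monoids, and $\varOmega$ denotes Moore
loops. Diagrams are indexed by arbitrary small categories with discrete
morphism sets. This is the setting of the proof of
\cite[Theorem 7.12]{prv}, and Example \ref{wild} shows that arbitrary
topologies on the morphism sets cannot be allowed.

\section{Topological prerequisites}\label{topr}

We shall use the {\it product rule\/} \cite[Theorem 6]{str}: if
$X'\subseteq X$ and $Y'\subseteq Y$ are closed cofibrations, then so is
$X'\times Y\cup X\times Y'\subseteq X\times Y$, and the latter is a
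strong deformation retract whenever one of the former is.

Our first lemma recognises a space as the result of successive
attachments.

\begin{defn}\label{dec}
A {\it decomposition\/} of a map $g\colon X\to Y$ consists of spaces
$E_\alpha$, called {\it pieces}, each having a degree $d\geq0$, a closed
subspace $E'_\alpha$, and a map $\chi_\alpha\colon E_\alpha\to Y$, such
that
\begin{enumerate}
\item[(a)]
$X\sqcup\coprod_\alpha E_\alpha\to Y$ is a quotient map, and maps
$X\sqcup\coprod_\alpha(E_\alpha\setminus E'_\alpha)$ bijectively onto
$Y$;
\item[(b)]
$E'_\alpha$ is a finite union of closed subspaces, on each of which
$\chi_\alpha$ factors continuously through $X$ or through a piece of
lower degree.
\end{enumerate}
When $X$ is empty, we speak of a decomposition of $Y$.
\end{defn}

\begin{lem}\label{glue}
Suppose given a decomposition of $g$. If every
$E'_\alpha\subseteq E_\alpha$ is the inclusion of a strong deformation
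retract, then so is $g$. If every $E'_\alpha\subseteq E_\alpha$ is a
closed cofibration, then so is $g$.
\end{lem}
\begin{proof}
Let $Y_d$ be the image of $X$ and the pieces of degree $\leq d$,
topologised as a quotient of their disjoint union; thus $Y_{-1}=X$. For
pieces of degree $d$, condition (b) gives continuous maps
$E'_\alpha\to Y_{d-1}$. Attaching the $E_\alpha$ along these maps
produces the set $Y_d$, by (a). It also produces the correct topology,
since both spaces are quotients of the same disjoint union. Likewise
$Y=\col_dY_d$, and the second claim follows.

In the first case each $Y_{d-1}$ is a strong deformation retract of
$Y_d$. Perform this deformation during the interval $[2^{-d-1},2^{-d}]$,
keeping $Y_d$ fixed before that time. The resulting homotopy is
continuous on every $Y_d\times[0,1]$, and hence on $Y\times[0,1]$.
\end{proof}

The second lemma is the source of all our deformations. The {\it
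blocks\/} of a sequence $w=(v_1,\dots,v_k)$ are the maximal intervals of
indices on which $v_i$ is constant. We let $R_w\subseteq[0,1]^k$ consist
of those $t$ that are nondecreasing on each block. It is a product of
simplices, and its boundary $\partial R_w$ is the set where some $t_i$
is $0$ or $1$, or where $t_i=t_{i+1}$ within a block.

\begin{lem}\label{radial}
Let $Q\subset R_w$ be defined by one or more inequalities $t_i\leq t_j$,
in each of which $i$ lies in an earlier block than $j$. Then
$Q\cap\partial R_w$ is a strong deformation retract of $Q$.
\end{lem}
\begin{proof}
Choose $p\in(0,1)^k$ strictly increasing on each block, with $p_i>p_j$
whenever $i$ lies in an earlier block than $j$. Then $p$ is interior to
$R_w$, and $p\notin Q$. Radial projection from $p$ deforms
$R_w\setminus p$ onto $\partial R_w$, moving $t$ through points
$t'=t+\lambda(t-p)$ with $\lambda\geq0$. It preserves each of the given
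inequalities, because
\[
t'_j-t'_i\;=\;(1+\lambda)(t_j-t_i)+\lambda(p_i-p_j).\qedhere
\]
\end{proof}

\section{Words and classifying spaces}\label{words}

We fix a simple graph $\varGamma$, possibly infinite, and a well-pointed
monoid $M_v$ for each vertex $v$. No vertex is joined to itself. For
homotopy colimits only edgeless graphs are needed, in which case every
mention of shuffles may be ignored.

A {\it type\/} is a sequence $w=(v_1,\dots,v_k)$ of vertices, where
$k\geq0$, and a {\it word\/} of type $w$ is a point $x$ of
$P_w=M_{v_1}\times\dots\times M_{v_k}$. A {\it shuffle\/} is a
succession of transpositions of consecutive letters whose vertices are
joined. A pair $i<j$ is {\it mergeable\/} if $v_i=v_j$, and this vertex
is joined to $v_l$ for all $i<l<j$. A {\it reduction\/} either deletes a
letter $e$, or merges such a pair by replacing $x_i$ with $x_ix_j$ and
deleting $x_j$. A word is {\it reduced\/} if it admits no reduction.

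The {\it graph product\/} $M_\varGamma$ is the quotient of
$\coprod_wP_w$ by shuffles and reductions. It is a topological monoid
under concatenation, and is universal for homomorphisms from the $M_v$
whose images commute along the edges of $\varGamma$. If $\varGamma$ has
no edges, it is the free product. The following normal form is due to
Green \cite{gr} for groups and Veloso da Costa \cite{vc} for monoids; we
include a proof for completeness.

\begin{lem}\label{normal}
Every element of $M_\varGamma$ is represented by a reduced word, which
is unique up to shuffle.
\end{lem}
\begin{proof}
Shuffles preserve mergeable pairs, so reductions act on shuffle classes,
and they decrease length. By Newman's lemma \cite{ne}, it suffices to
show that the results of two different reductions of a word can be
reduced to a common class. Reductions involving disjoint sets of letters
commute. Overlapping mergers have the form $(i,j)$ and $(j,l)$, and both
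lead on to $x_ix_jx_l$. Finally, deleting a member $e$ of a mergeable
pair has the same effect as merging the pair, up to shuffle.
\end{proof}

In each shuffle class of types we choose one with the fewest blocks, and
call it {\it standard}. The mergeable pairs of a standard type are just
the consecutive pairs within its blocks; for if there were another pair
$i<j$, the block beginning at $j$ could be shuffled to join the block
ending at $i$. Shuffles never reorder the letters at any one vertex, so
every word has exactly one rearrangement of standard type.

Let $W_w\subseteq P_w$ be the fat wedge, where some letter is $e$; its
inclusion is a closed cofibration by the product rule. The subspace
$P'_w$ of unreduced words is either $W_w$ or $P_w$. By Lemma
\ref{normal}, the pairs $(P_w,P'_w)$ for nonempty standard $w$ decompose
the map $\{e\}\to M_\varGamma$, with length as degree. So $M_\varGamma$
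is well-pointed, by Lemma \ref{glue}.

We now turn to classifying spaces, writing
$\varDelta(k)=\{0\leq t_1\leq\dots\leq t_k\leq1\}$. For any monoid $M$,
the space $BM$ is the usual quotient of
$\coprod_kM^k\times\varDelta(k)$. As in \cite{mc}, we identify its
points with the functions $(0,1)\to M$ that equal $e$ at all but
finitely many points. The pair $(x,t)$ represents the function
\begin{equation}\label{value}
\tau\longmapsto\prod_{i\,:\,t_i=\tau}x_i,
\end{equation}
where the product is taken in order of increasing $i$.

\begin{cons}\label{pieces}
For any type $w$, let
\[
Q_w=\{t\in[0,1]^k:\text{$t_i\leq t_j$ whenever $i<j$ and $v_i$, $v_j$
are not joined}\}\;\subseteq\;R_w,
\]
and let $\varLambda_w=Q_w\cap\partial R_w$, which is a union of faces of
the polytope $Q_w$. We put
\[
E_w=P_w\times Q_w\qquad\text{and}\qquad
E'_w=W_w\times Q_w\;\cup\;P_w\times\varLambda_w.
\]
We call $(x,t)\in E_w$ a {\it timed word}, and define its {\it value\/}
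$\chi_w(x,t)\in BM_\varGamma$ by \eqref{value}.
\end{cons}

\begin{prop}\label{key}
The pairs $(E_w,E'_w)$ for standard $w$ decompose $BM_\varGamma$, with
length as degree. Each $E'_w\subseteq E_w$ is a closed cofibration, and
is a strong deformation retract if $w$ contains two distinct vertices
that are not joined.
\end{prop}
\begin{proof}
Shuffles act on timed words, each letter keeping its time, and preserve
values. If $t_i>t_{i+1}$ then $v_i$ and $v_{i+1}$ are joined, so every
timed word may be sorted by shuffles until its times are nondecreasing.
Thus $E_w$ is a finite union of closed copies of spaces
$P_{w'}\times\varDelta(k)$, and $\chi_w$ is continuous. The quotient map
\[
\coprod_r\Big(\coprod_wP_w\Big)^r\times\varDelta(r)
\longrightarrow BM_\varGamma
\]
factors continuously through the standard pieces: concatenate the $r$
words, give each letter the time of its word, and shuffle. So these
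pieces also define a quotient map.

A timed word of standard type lies outside $E'_w$ precisely when its
times lie in $(0,1)$ and the subword at each time is reduced. Indeed, a
pair $i<j$ with $v_i=v_j$ and $t_i=t_j$ is mergeable in that subword if
and only if it is mergeable in $w$, since any intervening $v_l$ that is
not joined to $v_i$ satisfies $t_i\leq t_l\leq t_j$. By sorting and
Lemma \ref{normal}, every point of $BM_\varGamma$ is the value of
exactly one such timed word. This proves (a).

The space $E'_w$ is the union of the closed sets on which $x_i=e$, or
$t_i\in\{0,1\}$, or $t_i=t_{i+1}$ within a block. On each of them we
delete or merge the $i$th letter, and shuffle to standard type. This
proves (b). The remaining claims follow from the product rule and Lemma
\ref{radial}.
\end{proof}

We define the {\it type\/} of a point of $BM_\varGamma$ to be the unique
standard $w$ for which it lies in $\chi_w(E_w\setminus E'_w)$.

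\section{Flag complexes}\label{flag}

Let $K$ be a finite simplicial complex with vertex set $V$ and
$1$-skeleton $\varGamma$. It is {\it flag\/} if every set of pairwise
joined vertices is a face. Given well-pointed monoids $M_v$, the
products $M^\sigma=\prod_{v\in\sigma}M_v$ form a diagram $M^K$ over the
poset $\cat{cat}(K)$ of faces, including $\varnothing$, and their
classifying spaces form a diagram $(BM)^K$. Comparing universal
properties gives $\colm M^K=M_\varGamma$.

\begin{thm}\label{flagthm}
If $K$ is flag, the canonical map
\[
f_K\colon\col^+(BM)^K\longrightarrow B\colm M^K
\]
is the inclusion of a strong deformation retract.
\end{thm}
\begin{proof}
The map $f_K$ is injective, because its composite with
$BM_\varGamma\to BM^V$ is injective. If the vertices of $w$ form a face
$\sigma$, then $\chi_w$ factors continuously through $BM^\sigma$.
Conversely, the type of any point in the image of $BM^\sigma$ has all
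its vertices in $\sigma$. So the pieces $E_w$ whose vertices do not form
a face decompose $f_K$. As $K$ is flag, each such $w$ contains two
distinct vertices that are not joined. Now apply Proposition \ref{key}
and Lemma \ref{glue}.
\end{proof}

\begin{exas}
If $K$ consists of two points $a$ and $b$, then $Q_{(a,b)}$ is the
triangle $\varDelta(2)$, and we retract it onto the horn where $t_1=0$
or $t_2=1$. If $K$ is the boundary of a triangle with vertices $a$, $b$
and $c$, then $Q_{(a,b,c)}$ is a cube and $\varLambda_{(a,b,c)}$ is its
entire boundary. This is where the argument detects a complex that is
not flag.
\end{exas}

\section{Homotopy colimits and loop spaces}\label{hoco}

We begin by recalling the definitions of \cite[\S7]{prv}. Let $D$ be a
diagram of topological monoids over a small category with nerve $S$. For
$s=(a_0\to\dots\to a_n)$ in $S_n$ we write $D_s=D(a_0)$, and we let
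$H_n$ be the free product of the $D_s$ over $s\in S_n$. A simplicial
operator $\theta$ induces homomorphisms $D_s\to D_{\theta s}$, which are
identities when $\theta$ is a degeneracy. These make $H_\bullet$ a
simplicial topological monoid.

The monoid $\hocm D$ is the internal realisation of $H_\bullet$. In
other words, its homomorphisms to a monoid $N$ correspond to those maps
$|H_\bullet|\to N$ that restrict to a homomorphism on every
$H_n\times\{u\}$, for $u\in\varDelta(n)$. Since realisation preserves
products, $|H_\bullet|$ is itself a topological monoid, and any two of
its points come from a single $H_n\times\{u\}$. Hence
$\hocm D=|H_\bullet|$. Interchanging realisations gives
$B|H_\bullet|=|BH_\bullet|$, and $g_D$ is the realisation of the
injections
\[
\bigvee_{s\in S_n}BD_s\longrightarrow BH_n.
\]

\begin{thm}\label{hocothm}
For every diagram $D$ of well-pointed topological monoids, the map
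\[
g_D\colon\hoc^+BD\longrightarrow B\hocm D
\]
is the inclusion of a strong deformation retract. Moreover, $\hocm D$ is
well-pointed.
\end{thm}
\begin{proof}
We apply Proposition \ref{key} to $H_n$, using the edgeless graph on
$S_n$. Every type $w=(s_1,\dots,s_k)$ is standard, has
$Q_w=\varDelta(k)$, and may be regarded as an $n$-simplex of $S^k$. Call
$w$ {\it essential\/} if this simplex is nondegenerate and at least two
of the $s_i$ differ. We claim that the pairs
\begin{equation}\label{pairs}
\big(E_w\times\varDelta(n),\;\;
E'_w\times\varDelta(n)\,\cup\,E_w\times\partial\varDelta(n)\big)
\end{equation}
for essential $w$ decompose $g_D$, with degree $k+n$.

Taken over all $n$ and $w$, the maps
$E_w\times\varDelta(n)\to|BH_\bullet|$ form a quotient map. If $w$ is
constant or empty, its map factors through $g_D$. Any other inessential
$w$ is a degeneracy of an essential $w'$, and its map factors through
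the piece of $w'$, which has lower degree. So the inessential types may
be discarded.

A point $y\in BH_n$ lies in $\bigvee_sBD_s$ if and only if its type is
constant or empty. It is degenerate if and only if its type is
degenerate, because a degeneracy operator merely relabels the free
factors injectively. Every point of $|BH_\bullet|$ has a unique
representative $(y,u)$ with $y$ nondegenerate and $u$ interior
\cite{mi}, and (a) follows.

For (b), we shorten the word on $E'_w\times\varDelta(n)$ as in
Proposition \ref{key}, and over each facet of $\varDelta(n)$ we apply
the corresponding face operator to every letter. Both operations lower
$k+n$, and an inessential result is dealt with as above. The claim is
proved.

By Proposition \ref{key} and the product rule, each subspace in
\eqref{pairs} is a strong deformation retract, so Lemma \ref{glue}
yields the first statement. For the second, replace $(E_w,E'_w)$ by
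$(P_w,P'_w)$, and the essential types by all nonempty nondegenerate
types. The same argument then decomposes $\{e\}\to|H_\bullet|$ into
closed cofibrations.
\end{proof}

It remains to take loops. We let $G$ be $C_2$, $C$ or $T$, so that
$\djs(K)=\col^+(BG)^K$. Reversing words and inverting their letters
shows that $\colm G^K$ and $\hocm G^K$ are topological groups, so they
also serve as the colimit and homotopy colimit in that category. We have
shown that both are well-pointed. The natural projections $p_K$ and
$q_K$ fit into a square
\begin{equation}\label{square}
\begin{CD}
\hoc^+(BG)^K@>g_{G^K}>>B\hocm G^K\\
@VVp_KV@VVBq_KV\\
\djs(K)@>f_K>>B\colm G^K.
\end{CD}
\end{equation}
This commutes, since on each summand $BG^{\sigma_0}$ in each simplicial
degree both composites are induced by $G^{\sigma_0}\to\colm G^K$.

We need two classical facts, which play the same r\^ole in \cite{prv}.
The first is the Projection Lemma \cite{wzz}: for a diagram $X$ of
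spaces over a finite poset, $\hoc X\to\col X$ is a homotopy equivalence
if every $\col_{\tau<\sigma}X_\tau\to X_\sigma$ is a closed cofibration.
For $(BG)^K$ these maps are inclusions of fat wedges in products of
CW-complexes. The based homotopy colimit is the quotient of the unbased
one by the contractible subcomplex $B\cat{cat}(K)$, so $p_K$ is a based
homotopy equivalence.

The second is that for a well-pointed topological group $H$, the
canonical homotopy homomorphism $H\to\varOmega BH$ is a homotopy
equivalence, and has an inverse homotopy homomorphism
$\rho\colon\varOmega BH\to H$ that is natural up to homotopy (see
\cite{ste}, \cite{fu} and \cite{vo:hh}). The model maps of \cite{prv}
are $\overline h_K=\rho\circ\varOmega g_{G^K}$ and
$h_K=\rho\circ\varOmega f_K$.

\begin{thm}\label{main}
For every finite simplicial complex $K$, the square of homotopy
homomorphisms
\[
\begin{CD}
\varOmega\hoc^+(BG)^K@>\overline h_K>>\hocm G^K\\
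@VV\varOmega p_KV@VVq_KV\\
\varOmega\djs(K)@>h_K>>\colm G^K
\end{CD}
\]
commutes up to homotopy, and $p_K$ and $\overline h_K$ are homotopy
equivalences. The maps $h_K$ and $q_K$ are homotopy equivalences if and
only if $K$ is flag.
\end{thm}
\begin{proof}
We obtain the square by looping \eqref{square} and composing with
$\rho$. Theorem \ref{hocothm} shows that $\overline h_K$ is an
equivalence. When $K$ is flag, Theorem \ref{flagthm} shows the same for
$h_K$, and hence for $q_K$.

Otherwise, let $\Fl(K)$ be the flag complex with the same $1$-skeleton
as $K$, and choose a face $\sigma$ of $\Fl(K)$ that is not in $K$. Then
$f_K$ is the inclusion $\djs(K)\subset\djs(\Fl(K))$ followed by the
equivalence $f_{\Fl(K)}$. The projection of $\djs(\Fl(K))$ to the smash
product $\bigwedge_{v\in\sigma}BG$ is constant on $\djs(K)$, but is
nonzero in reduced mod $2$ homology on $BG^\sigma$. So $f_K$ is not a
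weak equivalence, and neither is $h_K$ or $q_K$.
\end{proof}

We close by justifying our convention on indexing categories. Nothing
above depends on this example.

\begin{exa}\label{wild}
Consider the category with two objects whose non-identity morphisms run
from the first to the second, and form the space
$Y=\{0\}\cup\{1/n:n\geq1\}$. Its classifying space $Z$ is the unreduced
suspension of $Y$, which is a union of arcs $\gamma_y$. If $D$ is
constant at $C$, then $\hoc^+BD\simeq S^1\wedge Z_+$, and $H=\hocm D$ is
the free topological group on $Z$. The loops
$u\mapsto\gamma_y(u)\gamma_0(u)^{-1}$ in $H$ give a continuous family of
maps $\phi_y\colon S^2\to BH$, with $\phi_0$ constant. For $y\neq0$ the
map $\phi_y$ is not null-homotopic, as we see from the homomorphism
$H\to T$ that wraps $\gamma_y$ once around $T$ and sends the other arcs
to $1$. No such family exists in $S^1\wedge Z_+$, where every point has
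a contractible neighbourhood. So $g_D$ is not a homotopy equivalence.
\end{exa}

\end{document}
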